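\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\hn}{\mathcal{H}^n}
\newcommand{\dt}{\frac{dt}{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[The center of mass, line by line]{The center of mass square function,\\ one line at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A78, 42B25}
\keywords{Rectifiability, center of mass, square function, method of rotations}

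\begin{document}

\begin{abstract}
Let $C_\mu(x,t)=t^{-n}\int_{B(x,t)}\frac{x-y}{t}\,d\mu(y)$. Villa proved that $\int_0^\infty |C_\mu(x,t)|^2\,\dt$ is finite $\mu$-almost everywhere when $\mu$ is a finite $n$-rectifiable measure on $\R^d$. We give a short, elementary proof. Polar coordinates reduce the main estimate to curves, where it follows from Plancherel's theorem on the line. The same estimate gives Villa's Carleson condition for uniformly rectifiable measures. Both results are obtained for all odd Lipschitz kernels, in every dimension and codimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $1\le n<d$. A Radon measure $\mu$ on $\R^d$ is \emph{$n$-rectifiable} if $\mu\ll\hn$ and $\mu$ is carried by countably many Lipschitz images of $\R^n$. Such a measure looks flat at small scales around almost every point, and one would like to know how fast it becomes flat. For functions, Dorronsoro \cite{Do} showed that the errors of affine approximation are square summable over scales. Jones \cite{Jo} and David and Semmes \cite{DS1,DS2} developed the corresponding theory for sets.

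A flat measure is symmetric about each point of its support. The failure of this symmetry in a ball is recorded by
\[
 C_\mu(x,t):=\frac1{t^n}\int_{B(x,t)}\frac{x-y}{t}\,d\mu(y),
\]
which vanishes when $x$ is the center of mass of $\mu|_{B(x,t)}$. Measures for which $C_\mu$ vanishes on the support were studied by Mattila \cite{Ma} and by Mattila and Preiss \cite{MP}, in connection with principal values of singular integrals. For a finite measure with positive and finite upper density almost everywhere, square summability of $C_\mu$ at almost every point forces rectifiability. This goes back to Mayboroda and Volberg \cite{MV}; see also \cite[\S1.6]{JNT}. The opposite implication is the main theorem of Villa's paper \cite{Vi}.

\begin{theorem}[{\cite[Theorem 1.2]{Vi}}]\label{t:rect}
If $\mu$ is a finite $n$-rectifiable measure on $\R^d$, then
\[
 \int_0^\infty|C_\mu(x,t)|^2\,\dt<\infty\qquad\text{for $\mu$-almost every }x.
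\]
\end{theorem}

Villa derives it from a quantitative statement.

\begin{theorem}[{\cite[Theorem 1.4]{Vi}}]\label{t:UR}
If $\mu$ is uniformly $n$-rectifiable, then for all $z\in\spt\mu$ and $r>0$,
\[
 \int_{B(z,r)}\int_0^r|C_\mu(x,t)|^2\,\dt\,d\mu(x)\lesssim r^n.
\]
\end{theorem}

The difficulty in both theorems is the sharp cutoff at $\partial B(x,t)$. In \cite{Vi}, Theorem \ref{t:UR} is proved by adapting the argument of Chousionis, Garnett, Le and Tolsa \cite{CGLT}, which uses the $\alpha$ numbers of \cite{To}, circular projections, a wavelet expansion and a stopping time. Theorem \ref{t:rect} is then reached as in Tolsa and Toro \cite{TT}, through a martingale decomposition, an $L^2$ bound and a weak $(1,1)$ bound. Since $C_\mu$ is an average of doubly truncated Riesz transforms, one can also approach Theorem \ref{t:UR} through the oscillation inequalities of Mas and Tolsa \cite{MT}. These rest on $\alpha$ numbers and corona decompositions.

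We prove Theorem \ref{t:rect} directly, without uniform rectifiability. The tools are Plancherel's theorem and the Hardy--Littlewood maximal theorem on $\R$, the Vitali covering lemma, and the fact that a rectifiable measure is carried by Lipschitz graphs. The proof uses very little about the kernel. For $K:\R^d\to\R^m$, put
\[
 C_{K,\mu}(x,t):=\frac1{t^n}\int_{B(x,t)}K\Big(\frac{x-y}{t}\Big)\,d\mu(y).
\]

\begin{theorem}\label{t:K}
Theorems \ref{t:rect} and \ref{t:UR} hold with $C_{K,\mu}$ in place of $C_\mu$, for every odd Lipschitz map $K$.
\end{theorem}

\begin{remark}
One may take $K(z)=|z|\Omega(z/|z|)$ with $\Omega$ odd and Lipschitz on $\bS^{d-1}$. This gives \cite[Theorem 1.7]{Vi} and the Carleson estimate in \cite[Theorem 1.5]{Vi}, which are proved there for $n=1$, $d=2$ and $\Omega$ of class $C^2$ and bi-Lipschitz. We do not treat the implications from square functions to rectifiability.
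\end{remark}

\begin{remark}
Finiteness of $\mu$ is also assumed in \cite[Proposition 4.1]{Vi}, where Theorem \ref{t:rect} is proved. It only concerns large scales. For an arbitrary $n$-rectifiable Radon measure, restricting to balls gives $\int_0^1|C_{K,\mu}(x,t)|^2\,\dt<\infty$ almost everywhere. The integral over $(1,\infty)$ may diverge: for length on a half-line, $|C_\mu(x,t)|\to1/2$ as $t\to\infty$.
\end{remark}

\subsection{Outline of the proof}
Section \ref{s:bilip} treats a measure with an $L^2$ density on a bi-Lipschitz image $F(\R^n)$. In polar coordinates, $C_\mu(F(x),t)$ is an average of integrals along the curves $r\mapsto F(x+r\theta)$. If we replace such a curve by a line and the density by a constant, the integral vanishes because $K$ is odd. The sharp cutoff affects this replacement only on two short intervals. So the error is controlled by the uniform distance of a function of \emph{one} variable from its chord, and these distances are square summable. In Section \ref{s:rect} we sweep an arbitrary finite measure onto $F(\R^n)$, which produces an $L^2$ density and an integrable error. This proves Theorem \ref{t:rect}. Section \ref{s:UR} deduces Theorem \ref{t:UR} from the same estimate.

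Several ingredients are borrowed. Reduction to lines is the method of rotations of Calder\'on and Zygmund \cite{CZ}; Orponen \cite{Or} used slicing to reprove Dorronsoro's theorem. Lemma \ref{l:chord} is the classical one-dimensional estimate of Dorronsoro and Jones \cite{Do,Jo}, and we include a proof. The computation in Lemma \ref{l:kernel}, and the idea of estimating the square function of a general measure on a fixed graph, are from \cite{TT}. The sweeping is a continuous form of the Calder\'on--Zygmund decomposition used there. Section \ref{s:UR} is a standard John--Nirenberg argument with big pieces, as in \cite{DS2,HMMM}. What we add is the treatment of the sharp cutoff curve by curve (Lemma \ref{l:curve}), and the observation that the weak estimate it yields (Proposition \ref{p:bilip}) is enough.

\section{Preliminaries}

\subsection{Notation}
Balls are open, and $aB$ is the ball concentric with $B$ with $a$ times its radius. The total mass of a measure $\nu$ is $\|\nu\|$. We define $\hn$ by sums of $n$-th powers of diameters. We write $a\lesssim b$ if $a\le Cb$, where, until Section \ref{s:UR}, $C$ depends only on the dimensions and on the bi-Lipschitz constant $L$ below.

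From now on $K$ is odd and $1$-Lipschitz, and we write $C_\nu$ for $C_{K,\nu}$. The center of mass is the case $K(z)=z$. Set
\[
 \phi:=K\one_{B(0,1)},\qquad \phi_t(z):=t^{-n}\phi(z/t),
\]
so that $\phi$ is odd, $|\phi|\le1$ and $C_\nu(x,t)=\int\phi_t(x-y)\,d\nu(y)$. We denote by $\|\cdot\|_*$ the norm of $L^2((0,\infty),\dt)$, always taken in the variable $t$. For a possibly signed measure $\nu$, let
\[
 S\nu(x):=\|C_\nu(x,t)\|_*,\qquad
 S_a^b\nu(x):=\Big(\int_a^b|C_\nu(x,t)|^2\,\dt\Big)^{1/2}.
\]

\subsection{Bi-Lipschitz images}
A map $F:\R^n\to\R^d$ is $L$-bi-Lipschitz if $L^{-1}|x-y|\le|F(x)-F(y)|\le L|x-y|$ for all $x,y$. Given such a map, we write $\Gamma:=F(\R^n)$ and let $\sigma$ be the image of Lebesgue measure under $F$. Then $\Gamma$ is closed, $\sigma$ is comparable to $\hn|_\Gamma$, and
\[
 \sigma(B(x,r))\lesssim r^n\quad(x\in\R^d),\qquad
 \sigma(B(x,r))\gtrsim r^n\quad(x\in\Gamma).
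\]
If $E\subset\Gamma$ is a Borel set and $\nu(B(x,r))\le\lambda r^n$ for all $x\in E$ and $r>0$, then $\nu(A)\le\lambda(\diam A)^n$ for every Borel set $A$ meeting $E$. Hence
\begin{equation}\label{e:ac}
 \nu|_E\le\lambda\hn|_E\lesssim\lambda\sigma .
\end{equation}

Up to an $\hn$-null set, a Lipschitz image of $\R^n$ is covered by countably many rotated $n$-dimensional Lipschitz graphs \cite[Proposition 2.76]{AFP}. Thus an $n$-rectifiable measure is carried by countably many bi-Lipschitz images of $\R^n$.

\subsection{Preliminaries on the kernel}

\begin{lemma}\label{l:kernel}
\begin{enumerate}
\item For $z\ne0$ we have $\|\phi_t(z)\|_*\le|z|^{-n}$.
\item Suppose that $\tau(B(x,r))\le\lambda r^n$ for all $x\in\R^d$ and $r>0$. If $\rho>0$ and $|p-q|\le\rho$, then
\[
 \int_{|x-p|\ge2\rho}\|\phi_t(x-p)-\phi_t(x-q)\|_*\,d\tau(x)\lesssim\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
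Part (1) follows from $|\phi_t(z)|\le t^{-n}\one_{\{t>|z|\}}$. For (2), let $z=x-p$ and $z'=x-q$, so that $|z-z'|\le\rho\le|z|/2$. The quantity $|\phi_t(z)-\phi_t(z')|$ is zero when $t$ is smaller than both $|z|$ and $|z'|$. It is at most $t^{-n}$ when $t$ lies between them, and at most $\rho t^{-n-1}$ when $t$ exceeds both. Therefore
\[
 \|\phi_t(z)-\phi_t(z')\|_*^2\lesssim\rho|z|^{-2n-1}+\rho^2|z|^{-2n-2}\lesssim\rho|z|^{-2n-1}.
\]
The annulus $2^k\rho\le|x-p|<2^{k+1}\rho$ thus contributes $\lesssim2^{-k/2}\lambda$, and we sum over $k\ge1$.
\end{proof}

\section{An estimate on bi-Lipschitz images}\label{s:bilip}

The goal of this section is the following inequality.

\begin{proposition}\label{p:bilip}
Let $F:\R^n\to\R^d$ be $L$-bi-Lipschitz and let $0\le f\in L^2(\sigma)$. For every ball $B\subset\R^d$ of radius $R$,
\[
 \int_BS(f\sigma)\,d\sigma\lesssim R^{n/2}\|f\|_{L^2(\sigma)}.
\]
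\end{proposition}

\subsection{Distance from a chord}
Let $u$ be a locally integrable function on $\R$, scalar or vector valued. Write $m_u(s,t)$ for its mean over $[s-t,s+t]$, and put
\[
 \beta_u(s,t):=\frac1t\sup_{J}\Big|\int_J\big(u(r)-m_u(s,t)\big)\,dr\Big|,
\]
where $J$ runs over the subintervals of $[s-t,s+t]$.

\begin{lemma}\label{l:chord}
For $u\in L^2(\R)$ we have $\displaystyle\int_\R\int_0^\infty\beta_u(s,t)^2\,\dt\,ds\lesssim\|u\|_2^2$.
\end{lemma}

\begin{proof}
Let $U$ be a primitive of $u$, and let $\Delta_h(s):=U(s+h)+U(s-h)-2U(s)$. The map $u\mapsto\Delta_h$ is a Fourier multiplier whose symbol has modulus $2(1-\cos h\xi)/|\xi|$. By Plancherel's theorem,
\begin{equation}\label{e:planch}
 \int_0^\infty\int_\R|\Delta_h(s)|^2\,ds\,\frac{dh}{h^3}=c^2\|u\|_2^2,
 \qquad c^2=4\int_0^\infty\frac{(1-\cos h)^2}{h^3}\,dh<\infty.
\end{equation}

Cut $[s-t,s+t]$ into $2^k$ equal intervals. Their midpoints are $s+c_{k,j}t$, $1\le j\le2^k$, with $c_{k,j}$ independent of $s$ and $t$. Let $U_k$ be the piecewise affine function that agrees with $U$ at their endpoints. Then $U_0$ is the chord of $U$, and $U_k\to U$ uniformly. On the $j$-th interval, $U_{k+1}-U_k$ is a tent of height $\frac12|\Delta_{2^{-k}t}(s+c_{k,j}t)|$. Hence
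\[
 t\beta_u(s,t)\le2\sup_{[s-t,s+t]}|U-U_0|
 \le\sum_{k\ge0}\Big(\sum_{j=1}^{2^k}|\Delta_{2^{-k}t}(s+c_{k,j}t)|^2\Big)^{1/2}.
\]
By translation in $s$, the substitution $h=2^{-k}t$ and \eqref{e:planch}, the $k$-th term has norm $2^{k/2}2^{-k}c\|u\|_2$ in $L^2(ds\,dt/t^3)$. These norms are summable.
\end{proof}

\subsection{Estimates along one curve}

\begin{lemma}\label{l:curve}
Let $\gamma:\R\to\R^d$ be $L$-bi-Lipschitz and let $0\le f\in L^1_{\mathrm{loc}}(\R)$. For all $t>0$,
\[
 \Big|\int_\R\phi_t\big(\gamma(0)-\gamma(r)\big)f(r)\,|r|^{n-1}\,dr\Big|
 \lesssim\beta_f(0,Lt)+m_f(0,Lt)\,\beta_{\gamma'}(0,Lt).
\]
\end{lemma}

\begin{proof}
Replace $\gamma(r)$ by $(\gamma(0)-\gamma(tr))/t$ and $f(r)$ by $f(tr)$. We may then assume that $t=1$ and $\gamma(0)=0$, and we have to bound $\int\phi(\gamma(r))f(r)|r|^{n-1}\,dr$. Set
\[
 a:=\frac{\gamma(L)-\gamma(-L)}{2L},\quad b:=m_f(0,L),\quad
 \ve_\gamma:=L\beta_{\gamma'}(0,L),\quad \ve_f:=L\beta_f(0,L).
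\]
Then $L^{-1}\le|a|\le L$. For every $r\in[-L,L]$ and every interval $J\subset[-L,L]$,
\begin{equation}\label{e:two}
 |\gamma(r)-ar|\le\ve_\gamma,\qquad\Big|\int_J(f-b)\Big|\le\ve_f .
\end{equation}
Both $\phi(\gamma(r))$ and $\phi(ar)$ vanish for $|r|\ge L$. We split our integral as
\[
 \int_{-L}^L\big(\phi(\gamma(r))-\phi(ar)\big)f(r)|r|^{n-1}\,dr
 +\int_{-L}^L\phi(ar)f(r)|r|^{n-1}\,dr=:I+II .
\]

\emph{Estimate for $I$.} Let $A:=\{r\in[-L,L]:\big||ar|-1\big|\le\ve_\gamma\}$. For $r\in[-L,L]\setminus A$, the points $\gamma(r)$ and $ar$ are both inside or both outside the unit ball. Thus
\[
 |\phi(\gamma(r))-\phi(ar)|\le\ve_\gamma+\one_A(r)\qquad\text{on }[-L,L].
\]
The set $A$ is a union of at most two intervals, each of length at most $2L\ve_\gamma$. By \eqref{e:two}, $\int_Af\le4L\ve_\gamma b+2\ve_f$. Since $f\ge0$ and $\int_{-L}^Lf=2Lb$, we get $|I|\lesssim b\ve_\gamma+\ve_f$.

\emph{Estimate for $II$.} The function $\psi(r):=\phi(ar)|r|^{n-1}$ is odd, so $II=\int\psi\,(f-b)$. On the interval $|r|<1/|a|$ we have $|\psi|+|\psi'|\lesssim1$ almost everywhere, $\psi$ being Lipschitz there, and outside it $\psi=0$. Integrating by parts on this interval and using \eqref{e:two}, we get $|II|\lesssim\ve_f$.
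\end{proof}

\subsection{Proof of Proposition \ref{p:bilip}}
By Cauchy--Schwarz, $|C_{f\sigma}(x,t)|\lesssim t^{-n/2}\|f\|_{L^2(\sigma)}$. So $S_R^\infty(f\sigma)\lesssim R^{-n/2}\|f\|_{L^2(\sigma)}$ everywhere. As $\sigma(B)\lesssim R^n$, it remains to estimate $S_0^R(f\sigma)$.

For a function $u$ on $\R^n$ and $\theta\in\bS^{n-1}$, write $u_{x,\theta}(r):=u(x+r\theta)$ and
\[
 G_\theta u(x):=\Big(\int_0^{LR}\beta_{u_{x,\theta}}(0,t)^2\,\dt\Big)^{1/2},\qquad
 M_\theta u(x):=\sup_{t>0}|m_{u_{x,\theta}}(0,t)|.
\]
We apply Lemma \ref{l:chord} and the Hardy--Littlewood maximal theorem on each line parallel to $\theta$. By Fubini's theorem,
\begin{equation}\label{e:GM}
 \|G_\theta u\|_{L^2(\R^n)}+\|M_\theta u\|_{L^2(\R^n)}\lesssim\|u\|_{L^2(\R^n)}.
\end{equation}

Let $w:=f\circ F$, so that $\|w\|_2=\|f\|_{L^2(\sigma)}$. In polar coordinates (with counting measure on $\bS^0$ if $n=1$),
\[
 C_{f\sigma}(F(x),t)=\frac12\int_{\bS^{n-1}}\int_\R
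 \phi_t\big(F(x)-F(x+r\theta)\big)\,w(x+r\theta)\,|r|^{n-1}\,dr\,d\theta .
\]
Each curve $F_{x,\theta}$ is $L$-bi-Lipschitz. Lemma \ref{l:curve} and Minkowski's inequality therefore give, for almost every $x$,
\begin{equation}\label{e:point}
 S_0^R(f\sigma)(F(x))\lesssim\int_{\bS^{n-1}}
 \Big(G_\theta w(x)+M_\theta w(x)\,G_\theta(\partial_\theta F)(x)\Big)\,d\theta .
\end{equation}
The set $F^{-1}(B)$ lies in a ball $D\subset\R^n$ of radius $2LR$. On $D$ we have $G_\theta(\partial_\theta F)=G_\theta(\one_{2D}\partial_\theta F)$, and $\|\one_{2D}\partial_\theta F\|_2\lesssim R^{n/2}$. Integrating \eqref{e:point} over $D$ and using Cauchy--Schwarz and \eqref{e:GM}, we conclude that
\[
 \int_BS_0^R(f\sigma)\,d\sigma\lesssim|D|^{1/2}\|w\|_2+R^{n/2}\|w\|_2
 \lesssim R^{n/2}\|f\|_{L^2(\sigma)}.\eqno\qedsymbol
\]

\section{Rectifiable measures have a finite square function}\label{s:rect}

We now allow measures that do not live on $\Gamma$.

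\begin{proposition}\label{p:sweep}
Let $F:\R^n\to\R^d$ be $L$-bi-Lipschitz, and let $E\subset\Gamma$ be a compact set contained in a ball of radius $R$. Let $\nu$ be a finite positive Borel measure on $\R^d$ with $\nu(B(x,r))\le\lambda r^n$ for all $x\in E$ and $r>0$. Then
\[
 \int_ES\nu\,d\sigma\lesssim\|\nu\|+\lambda R^n .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p:sweep}}
We may assume that $E\neq\emptyset$. By \eqref{e:ac}, $\nu|_E=f\sigma$ with $0\le f\lesssim\lambda$. For $y\notin E$, set
\[
 \rho(y):=\dist(y,E),\qquad B_y:=B(y,2\rho(y)),\qquad h_y:=\frac{\one_{B_y}}{\sigma(B_y)}.
\]
If $p\in E$ is a point nearest to $y$, then $B(p,\rho(y))\subset B_y$ and $2B_y\subset B(p,5\rho(y))$. Hence
\begin{equation}\label{e:By}
 \sigma(B_y)\gtrsim\rho(y)^n,\qquad\nu(2B_y)\lesssim\lambda\rho(y)^n .
\end{equation}
We replace the unit mass at $y$ by the probability measure $h_y\sigma$. That is, we put
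\[
 g:=\int_{E^c}h_y\,d\nu(y),\qquad\tau_y:=\delta_y-h_y\sigma ,
\]
so that $\nu=(f+g)\sigma+\int_{E^c}\tau_y\,d\nu(y)$. By Minkowski's inequality,
\[
 \int_ES\nu\,d\sigma\le\int_ES\big((f+g)\sigma\big)\,d\sigma
 +\int_{E^c}\Big(\int_ES\tau_y\,d\sigma\Big)\,d\nu(y)=:I+II .
\]

\emph{Estimate for $I$.} Clearly $\int f^2\,d\sigma\lesssim\lambda\|\nu\|$. Suppose that $\rho(y')\le\rho(y)$. Then $\int h_yh_{y'}\,d\sigma$ is at most $1/\sigma(B_y)$, and it vanishes unless $y'\in2B_y$. By symmetry and \eqref{e:By},
\[
 \int g^2\,d\sigma
 \le2\iint_{0<\rho(y')\le\rho(y)}\Big(\int h_yh_{y'}\,d\sigma\Big)\,d\nu(y')\,d\nu(y)
 \le2\int_{E^c}\frac{\nu(2B_y)}{\sigma(B_y)}\,d\nu(y)\lesssim\lambda\|\nu\| .
\]
Proposition \ref{p:bilip} now gives $I\lesssim(\lambda R^n\|\nu\|)^{1/2}\le\|\nu\|+\lambda R^n$.

\emph{Estimate for $II$.} Fix $y\notin E$. By Lemma \ref{l:kernel}(1), $S\delta_y\le\rho(y)^{-n}$ on $E$. Together with Proposition \ref{p:bilip} and \eqref{e:By}, this gives
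\[
 \int_{E\cap2B_y}S\tau_y\,d\sigma
 \lesssim\frac{\sigma(2B_y)}{\rho(y)^n}+\rho(y)^{n/2}\|h_y\|_{L^2(\sigma)}\lesssim1 .
\]
Away from $2B_y$ we use the identity
\[
 C_{\tau_y}(x,t)=\int\big(\phi_t(x-y)-\phi_t(x-q)\big)h_y(q)\,d\sigma(q).
\]
Minkowski's inequality and Lemma \ref{l:kernel}(2), with $\rho=2\rho(y)$, give $\int_{(2B_y)^c}S\tau_y\,d\sigma\lesssim1$. Thus $II\lesssim\|\nu\|$. \qed

\subsection{Proof of Theorem \ref{t:rect}}
Since $\mu\ll\hn$ and $\mu$ is carried by countably many bi-Lipschitz images of $\R^n$, it suffices to show that $S\mu<\infty$ $\sigma$-almost everywhere on each such image $\Gamma$. For $k\ge1$ let
\[
 E_k:=\{x\in\Gamma:\ |x|\le k,\ \mu(B(x,r))\le kr^n\text{ for all }r>0\}.
\]
This set is compact, because $x\mapsto\mu(B(x,r))$ is lower semicontinuous. By Proposition \ref{p:sweep}, $S\mu$ is finite $\sigma$-almost everywhere on $E_k$.

Let $Z:=\Gamma\setminus\bigcup_kE_k$ and let $\lambda>0$. Every point of $Z$ is the center of a ball $B(x,r)$ with $\mu(B(x,r))>\lambda r^n$, and these radii are bounded since $\mu$ is finite. The Vitali covering lemma provides disjoint such balls $B_i$, of radii $r_i$, with $Z\subset\bigcup_i5B_i$. So $\sigma(Z)\lesssim\sum_ir_i^n\le\|\mu\|/\lambda$. Letting $\lambda\to\infty$, we find $\sigma(Z)=0$. This proves Theorem \ref{t:rect} and the corresponding half of Theorem \ref{t:K}. \qed

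\section{Proof of Theorem \ref{t:UR}}\label{s:UR}

Recall that $\mu$ is \emph{uniformly $n$-rectifiable} if there are $c_0,M,\kappa>0$ such that, for all $z\in\spt\mu$ and $r>0$,
\[
 c_0^{-1}r^n\le\mu(B(z,r))\le c_0r^n ,
\]
and some $M$-Lipschitz image of an $n$-dimensional ball of radius $r$ meets $B(z,r)$ in a set of $\mu$-measure at least $\kappa r^n$. We use one of the equivalent geometric definitions of David and Semmes. It is condition (C5) in the main theorem of \cite{DS1}, stated there for the comparable measure $\hn|_{\spt\mu}$.

\begin{theorem}[\cite{DS1}]\label{t:DS}
Let $\mu$ be uniformly $n$-rectifiable in $\R^d$, with $d\ge2n+1$. For each $\ve>0$ there is $L\geq1$ such that, for all $z\in\spt\mu$ and $r>0$, some $L$-bi-Lipschitz map $F:\R^n\to\R^d$ satisfies $\mu\big(B(z,r)\setminus F(\R^n)\big)\le\ve r^n$.
\end{theorem}

We may assume that $d\ge2n+1$: embed $\R^d$ in a larger space and compose $K$ with the orthogonal projection onto $\R^d$. Fix $\ve:=(6^{n+1}c_0)^{-1}$. Constants may now depend on the dimensions, $c_0$, $M$ and $\kappa$. For $0<\eta<1$, let
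\[
 Q(x,t):=|C_\mu(x,t)|^2\one_{(\eta,1/\eta)}(t),\qquad
 H:=\sup_{z\in\spt\mu,\ r>0}\ \frac1{r^n}\int_{B(z,r)}\int_0^rQ(x,t)\,\dt\,d\mu(x).
\]
Since $|C_\mu(x,t)|\le c_0$ for $x\in\spt\mu$, the number $H$ is finite. It suffices to bound $H$ independently of $\eta$. Fix $B=B(z,r)$ with $z\in\spt\mu$.

\subsection{A large set where the square function is bounded}
By Theorem \ref{t:DS}, there is an $L$-bi-Lipschitz image $\Gamma$, with $L\lesssim1$, such that $\mu(2B\setminus\Gamma)\le\ve r^n$. Let $E:=\Gamma\cap\spt\mu\cap\overline{2B}$ and $\nu:=\mu|_{3B}$. On $E$ we have $S_0^r\mu\le S\nu$. So \eqref{e:ac} and Proposition \ref{p:sweep} give
\[
 \int_ES_0^r\mu\,d\mu\lesssim\int_ES\nu\,d\sigma\lesssim r^n .
\]
By Chebyshev's inequality and inner regularity, there is a compact set $Y\subset E$ with
\begin{equation}\label{e:Y}
 \mu(2B\setminus Y)\le3\ve r^n\qquad\text{and}\qquad S_0^r\mu\lesssim1\ \text{ on }Y .
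\end{equation}
Let $\rho(x):=\dist(x,Y)$. For $x\in B\cap\spt\mu$ we have $\mu(B(x,r))>3\ve r^n$, so $B(x,r)$ meets $Y$. Hence $\rho(x)<r$ and $B(x,\rho(x))\subset2B\setminus Y$.

\subsection{Estimates for $t>\rho(x)$}
We claim that
\begin{equation}\label{e:above}
 S_{\rho(x)}^r\mu(x)\lesssim1\qquad\text{for all }x\in B\cap\spt\mu .
\end{equation}
For $x\in Y$ this is \eqref{e:Y}. Otherwise, write $\rho=\rho(x)$ and pick $x'\in Y$ with $|x-x'|=\rho$. Then
\[
 S_\rho^r\mu(x)\le S_0^r\mu(x')
 +\int\big\|\one_{\{t>\rho\}}\big(\phi_t(y-x)-\phi_t(y-x')\big)\big\|_*\,d\mu(y).
\]
The integrand is $\lesssim\rho^{-n}$, because $|\phi_t|\le t^{-n}$. So the ball $B(x,2\rho)$ contributes $\lesssim1$ to the integral. Its complement contributes $\lesssim1$ by Lemma \ref{l:kernel}(2). This proves \eqref{e:above}.

\subsection{Estimates for $t\le\rho(x)$}
By the Vitali covering lemma, there are points $x_i\in(B\cap\spt\mu)\setminus Y$ such that the balls $B_i:=B(x_i,\rho(x_i))$ are disjoint and the balls $5B_i$ cover $(B\cap\spt\mu)\setminus Y$. On $5B_i$ we have $\rho\le6\rho(x_i)$. By the definition of $H$, \eqref{e:Y} and the choice of $\ve$,
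\[
 \int_B\int_0^{\rho(x)}Q(x,t)\,\dt\,d\mu(x)
 \le H\sum_i\big(6\rho(x_i)\big)^n
 \le6^nc_0H\,\mu(2B\setminus Y)\le\frac H2\,r^n .
\]
We add this to \eqref{e:above}, squared and integrated over $B$, and take the supremum over $B$. The result is $H\le C+H/2$, with $C$ independent of $\eta$. Thus $H\le2C$, and letting $\eta\to0$ completes the proof of Theorems \ref{t:UR} and \ref{t:K}. \qed

\begin{remark}
Some authors allow $D:=\diam(\spt\mu)<\infty$ and impose the conditions defining uniform rectifiability only for $r\le D$. Theorem \ref{t:UR} covers this case too. Add to $\mu$ the measure $\hn$ on an $n$-plane at distance $D$ from $\spt\mu$. The new measure is uniformly rectifiable at all scales, and $C_\mu(x,t)$ is unchanged for $x\in\spt\mu$ and $t\le D$. The remaining scales satisfy $S_D^\infty\mu\lesssim\|\mu\|D^{-n}\lesssim1$.
\end{remark}

\begin{thebibliography}{HMMM}

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

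\bibitem[CZ]{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem[CGLT]{CGLT} V. Chousionis, J. Garnett, T. Le and X. Tolsa, \emph{Square functions and uniform rectifiability}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1401.3382.

\bibitem[DS1]{DS1} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: au-del\`a des graphes lipschitziens}, Ast\'erisque \textbf{193} (1991).

\bibitem[DS2]{DS2} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. \textbf{38}, Amer. Math. Soc., 1993.

\bibitem[Do]{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem[HMMM]{HMMM} S. Hofmann, D. Mitrea, M. Mitrea and A. J. Morris, \emph{$L^p$-square function estimates on spaces of homogeneous type and on uniformly rectifiable sets}, Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1159.

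\bibitem[JNT]{JNT} B. Jaye, F. Nazarov and X. Tolsa, \emph{The measures with an associated square function operator bounded in $L^2$}, Adv. Math. \textbf{339} (2018); arXiv:1612.04754.

\bibitem[Jo]{Jo} P. W. Jones, \emph{Square functions, Cauchy integrals, analytic capacity, and harmonic measure}, Lecture Notes in Math. \textbf{1384}, Springer, 1989, 24--68.

\bibitem[MT]{MT} A. Mas and X. Tolsa, \emph{Variation for the Riesz transform and uniform rectifiability}, J. Eur. Math. Soc. \textbf{16} (2014); arXiv:1109.0466.

\bibitem[Ma]{Ma} P. Mattila, \emph{Cauchy singular integrals and rectifiability of measures in the plane}, Adv. Math. \textbf{115} (1995), 1--34.

\bibitem[MP]{MP} P. Mattila and D. Preiss, \emph{Rectifiable measures in $\R^n$ and existence of principal values for singular integrals}, J. London Math. Soc. (2) \textbf{52} (1995), 482--496.

\bibitem[MV]{MV} S. Mayboroda and A. Volberg, \emph{Boundedness of the square function and rectifiability}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009); arXiv:0906.2664.

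\bibitem[Or]{Or} T. Orponen, \emph{An integralgeometric approach to Dorronsoro estimates}, arXiv:1811.01702.

\bibitem[To]{To} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. Lond. Math. Soc. (3) \textbf{98} (2009), 393--426.

\bibitem[TT]{TT} X. Tolsa and T. Toro, \emph{Rectifiability via a square function and Preiss' theorem}, Int. Math. Res. Not. (2015); arXiv:1402.2799.

\bibitem[Vi]{Vi} M. Villa, \emph{A square function involving the center of mass and rectifiability}, arXiv:1910.13747.

\end{thebibliography}

\end{document}
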